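# Sliding tokens on trees: a short proof via matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine et al. proved that reachability between independent sets of a tree under token sliding can be decided in linear time, and that a sequence of slides can be found in quadratic time. We derive both results from two short lemmas. The procedure that finds the immobile tokens also assigns pairwise disjoint edges to all the other tokens. An induction on these edges replaces the analysis of rigid tokens in subtrees. The proof uses no outside results.

## 1. Introduction

Place a token on each vertex of an independent set $I$ of a graph. A *slide* moves one token along an edge so that the occupied vertices remain independent. Thus the token on $a$ can slide to a neighbour $b$ exactly when $a$ is the only occupied neighbour of $b$. Write $I\sim J$ if some sequence of slides turns $I$ into $J$. Slides are reversible, so $\sim$ is an equivalence relation.

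For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Call $X$ *jammed* if no vertex has exactly one neighbour in $X$. Let $R(I)$ be the largest jammed subset of $I$; it is unique by Lemma 1(a).

**Theorem** (Demaine et al. [2]). *Let $I$ and $J$ be independent sets of a tree $T$ with $n$ vertices.*

1. *$I\sim J$ if and only if $R(I)=R(J)$ and $|I\cap C|=|J\cap C|$ for every component $C$ of $T-N[R(I)]$.*
2. *Whether $I\sim J$ can be decided in $O(n)$ time.*
3. *If $I\sim J$, a sequence of $O(n^2)$ slides from $I$ to $J$ can be output in $O(n^2)$ time.*

Part 2 is the main theorem of [2]. That paper defines $R(I)$ as the set of *rigid* vertices, those occupied in every set equivalent to $I$. Section 5 shows that the two definitions agree.

**Previous work.** Hearn and Demaine [6] introduced the problem and proved it PSPACE-complete on planar graphs. The proof for trees in [2] uses nine lemmas for the decision problem and a tenth for the sequence. It rests on a recursive characterization of rigidity in rooted subtrees.

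Two later generalizations also cover trees. Francis and Prabhakaran [5] decide reachability on block graphs with $m$ edges in $O(m^4)$ time, using recursively defined capacities. Hoang [7] decides it for $p$-path vertex covers of trees in $O(pn^2)$ time, and recovers the criterion of [2] when $p=2$. Both need more machinery, and neither gives the linear bound. I know of no earlier proof of the full theorem that is simpler than that of [2].

**What is new.** The contribution is the proof. The hard step of [2] is an induction under the hypothesis "every token can eventually move". This hypothesis concerns all reachable configurations, and it takes work both to use it and to preserve it. We replace it by "the tokens lie on pairwise disjoint edges". The algorithm supplies such edges as it runs (Lemma 1), and the induction step simply discards one of them (Lemma 2). The same induction gives part 3, with at most $n^2$ slides.

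**What is borrowed.** The criterion and the decision algorithm are from [2]. So is the plan of moving a nearest token to a suitable leaf and then deleting a star. Jammed sets are the *stopping sets* of coding theory, and Lemma 1(a) is the standard fact that iterative erasure decoding ends at the largest one [3]. The push-down step in Lemma 2 is similar in spirit to sliding all tokens into one side of a bipartite graph, as done by Fox-Epstein et al. [4]; see also [1, Section 3.2].

## 2. Peeling

Call an independent set *matchable* in a graph if its vertices can be assigned pairwise vertex-disjoint edges of that graph, each vertex receiving an edge that contains it. We call these edges *dominoes*. Each domino carries exactly one token.

To *peel* an independent set $I$ of $T$, start with $S=I$ and repeat the following step as long as possible:

> Choose a vertex $b$ of $T$ that has exactly one neighbour $a$ in $S$. Delete $a$ from $S$ and record the edge $ab$.

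**Lemma 1.**

- (a) *The final set $S$ is jammed and contains every jammed subset of $I$. Hence it equals $R(I)$, whatever choices are made.*
- (b) *$I\setminus R(I)$ is matchable in $T-N[R(I)]$, with the recorded edges as dominoes.*
- (c) *If $I\sim J$, then $R(I)=R(J)$.*

*Proof.* (a) The final set is jammed because no further step is possible. A step never deletes a vertex $a$ of a jammed set $X\subseteq S$, since $a$ would then be the only neighbour of $b$ in $X$.

(b) Once $ab$ is recorded, $b$ has no neighbour in $S$. So $b$ is never chosen again, and $b\notin N(R(I))$. Since $I$ is independent, we also have $b\notin I$ and $a\notin N(R(I))$. The recorded edges are therefore disjoint and avoid $N[R(I)]$. There is one for each $a\in I\setminus R(I)$.

(c) It suffices to consider one slide, from $a$ to $b$, that turns $I$ into $J$. Then $a$ is the only neighbour of $b$ in $I$, so peeling $I$ may begin by deleting $a$. Hence $R(I)$ is a jammed subset of $I\setminus\{a\}\subseteq J$, and (a) gives $R(I)\subseteq R(J)$. The reverse slide gives the other inclusion. ∎

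## 3. Dominoes

**Lemma 2.** *If $I$ and $J$ are matchable independent sets of the same size in a tree $T$, then $I\sim J$.*

*Proof.* We use induction on $k=|I|=|J|$. The case $k=0$ is trivial, so let $k\ge1$. Then $T$ has an edge.

Let $v$ be a vertex farthest from an arbitrary fixed vertex. Then $v$ is a leaf; let $u$ be its neighbour. All but at most one of the neighbours of $u$ are as far from the fixed vertex as $v$ is, so they are leaves too. Deleting $u$ and its leaf neighbours therefore gives a tree $T'$, possibly empty, which contains every edge of $T$ that avoids $u$.

Root $T$ at $v$ and fix dominoes for $I$. Each domino consists of an *upper end* and a child of it, the *lower end*.

**Push down.** Go through the dominoes from deepest to highest. Whenever the token is on the upper end, slide it to the lower end $y$. This is legal because every child $z$ of $y$ is empty. Indeed, if $z$ lies on a domino at all, that domino avoids $y$. So $z$ is the upper end of a deeper domino, which has already been treated. Afterwards all tokens are on lower ends.

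**Pull up.** Let $xy$ be a domino whose upper end $x$ has least depth, and let $P$ be the path from $y$ to the root $v$. The upper end $x'$ of any other domino is at least as deep as $x$ and differs from $x$ and $y$. So $x'$ is not on $P$, and hence no descendant of $x'$ is on $P$. The token of that domino sits on a child of $x'$, so it is neither on $P$ nor adjacent to $P$. We may therefore slide the token on $y$ along $P$ to $v$.

**Induct.** The other $k-1$ dominoes avoid $P$, which contains $u$, so they lie in $T'$. Thus $I\sim I'\cup\{v\}$, where $I'$ is a matchable independent set of $T'$ of size $k-1$. In the same way, $J\sim J'\cup\{v\}$ for such a set $J'$. By induction, $I'\sim J'$ in $T'$. These slides remain legal with a token on $v$, because $T'$ contains neither $v$ nor its only neighbour $u$. Hence $I\sim J$. ∎

## 4. Proof of the theorem

Write $R=R(I)$ and $F=T-N[R]$.

**Part 1.** Suppose that $I\sim J$. By Lemma 1(c), $R(J)=R$, and every set in a sequence from $I$ to $J$ contains $R$. Being independent, each such set avoids $N(R)$. So every slide uses an edge of $F$ and preserves the number of tokens in each component of $F$.

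Conversely, suppose that the condition holds. Outside $F$, both $I$ and $J$ equal $R$. For each component $C$ of $F$, the sets $I\cap C$ and $J\cap C$ have the same size, and they are matchable in $C$ by Lemma 1(b). Lemma 2 turns one into the other within $C$. These slides are legal in $T$, because every vertex outside $C$ with a neighbour in $C$ lies in $N(R)$ and is unoccupied. Treating the components one at a time gives $I\sim J$.

**Part 2.** To peel in linear time, store for each vertex $b$ the number $d(b)$ of its neighbours in $S$. Put $b$ on a stack if $d(b)=1$ initially, or when $d(b)$ drops to $1$. This happens at most once per vertex, since the counters only decrease.

When $b$ is popped and $d(b)$ is still $1$, scan its neighbours to find $a$, perform the peeling step, and decrease the counters of the neighbours of $a$. Stop when the stack is empty. Each adjacency list is scanned $O(1)$ times, so $R(I)$ and $R(J)$ are found in $O(n)$ time. Comparing them and traversing $F$ once checks the condition of part 1.

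**Part 3.** Carry out the proof of Lemma 2 in each component of $F$, starting from the dominoes recorded by peeling. This moves $I$ and $J$ to a common set. Output the slides made from $I$, followed by the reversal of those made from $J$.

There are $k=|I\setminus R|$ induction steps in total, and $k\le n/2$ because dominoes are disjoint. Each step takes $O(n)$ time, using one breadth-first search to find $v$ and another to order the dominoes by depth.

For each of the two sets, a step uses every domino at most once in the push-down and every edge of $P$ once in the pull-up. Only one domino lies on $P$, so this is at most $(n-1)+1=n$ slides. In all there are at most $2kn\le n^2$ slides, found in $O(n^2)$ time. ∎

## 5. Remarks

The proof above does not depend on this section.

**The set $R(I)$ is the set of rigid vertices.** Its vertices are rigid by Lemma 1(c). Given $a\in I\setminus R(I)$, root the component of $F$ containing $a$ at $a$, and push down. That step is valid for any root, and it vacates $a$, which is the upper end of its domino. So $a$ is not rigid.

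The same argument shows that a matchable set has no rigid vertex. Together with Lemma 1(b), this explains why the change of hypothesis loses nothing: *an independent set of a tree has no rigid vertex if and only if it is matchable.*

**Quadratically many slides can be necessary.** This is the remaining result of [2], and we use essentially their example. On the path $1,2,\dots,n$ with $n=4k$, take
$$I=\{1,3,\dots,2k-1\},\qquad J=\{2k+2,2k+4,\dots,4k\}.$$
Both sets are matchable, so $I\sim J$. A slide changes the sum of the occupied positions by one, so at least $k(2k+1)>n^2/8$ slides are needed.

**Comparison with the original proof.** The table uses the lemma numbers of the arXiv version of [2].

| In [2] | Here |
|---|---|
| Lemma 1: recursive characterization of rigidity in subtrees | Not needed |
| Lemma 2: at most one neighbour is rigid in its own subtree | Not needed |
| Lemma 3: deleting a movable token preserves rigidity (closest counterexample, two cases) | Replaced by Lemma 1(a), two sentences |
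| Lemmas 4–6: running time and reduction to components | Kept, as Lemma 1(b), (c) and Section 4 |
| Lemmas 7–8: bring a token to a leaf and induct | Lemma 2 |
| Lemma 9: deleting the star preserves movability (closest counterexample, two cases) | One sentence: the other dominoes avoid $P$ |
| Lemma 10: a separate induction bounding the cost of clearing a path | Not needed: a push-down moves each token at most once |

## References

1. V. Bartier, N. Bousquet, C. Dallard, K. Lomer, A. E. Mouawad. On girth and the parameterized complexity of token sliding and token jumping. arXiv:2007.01673, 2020.
2. E. D. Demaine, M. L. Demaine, E. Fox-Epstein, D. A. Hoang, T. Ito, H. Ono, Y. Otachi, R. Uehara, T. Yamada. Linear-time algorithm for sliding tokens on trees. *Theoretical Computer Science* 600 (2015), 132–142. arXiv:1406.6576.
3. C. Di, D. Proietti, İ. E. Telatar, T. J. Richardson, R. L. Urbanke. Finite-length analysis of low-density parity-check codes on the binary erasure channel. *IEEE Transactions on Information Theory* 48 (2002), 1570–1579.
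4. E. Fox-Epstein, D. A. Hoang, Y. Otachi, R. Uehara. Sliding token on bipartite permutation graphs. *Proc. ISAAC 2015*, LNCS 9472, 237–247.
5. M. C. Francis, V. Prabhakaran. Token sliding independent set reconfiguration on block graphs. arXiv:2410.07060, 2024.
6. R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science* 343 (2005), 72–96.
7. D. A. Hoang. A polynomial-time algorithm for $k$-path vertex cover reconfiguration on trees under token sliding. arXiv:2610.31261, 2026.
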